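# Short Proofs of the Upper Bounds for Reachability in VASS with Integer Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-VASS+$\mathbb Z$ is an automaton with $d$ counters that must stay nonnegative and any number of counters that range over the integers. Bizière et al. proved that its reachability problem is in $\mathcal F_{d+2}$ for every fixed $d$, and in NP for $d=1$. We give short, self-contained proofs of both bounds. For the first, we cut one fixed run into pieces and view each piece modulo a vector space. One application of the Steinitz lemma then lets us either shrink these spaces or build a short run. The argument needs no generalised VASS, no perfectness conditions and no theory of controlled bad sequences. For $d=1$, we reorder the transitions of a run and need no prior bound on its length.

## 1 Introduction

A Vector Addition System with States (VASS) is a finite automaton whose transitions add integer vectors to a tuple of nonnegative counters. The reachability problem asks whether one given configuration leads to another. Its decidability is due to Mayr [12], whose method was reworked by Kosaraju [8] and Lambert [9] and is now called the KLMST decomposition. Leroux and Schmitz [11] showed that the method is primitive recursive for every fixed number $d$ of counters. Fu, Yang and Zheng [5] lowered the bound to the fast-growing class $\mathcal F_d$.

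Bizière et al. [1] studied VASS with $k$ further counters that may become negative. Replacing each of them by two ordinary counters gives a class whose index grows with $k$. The general upper bound of [1] removes this dependence: reachability is in $\mathcal F_{d+2}$ even when $k$ is part of the input. For $d=1$ they obtain NP, which extends the bound of Haase et al. [7] for one counter. They also prove lower bounds for $d=2$ and $d=3$, which we do not revisit.

### Our Contributions

We reprove both upper bounds, for binary inputs and unrestricted $k$. Beyond basic linear algebra and graph theory, each proof imports one classical theorem.

**Dimension One.** Section 3 proves the NP bound (Theorem 2), importing only that integer programming is in NP. The proof in [1] first bounds the length of runs, using results on Parikh images of one-counter automata and on intersections of semilinear sets. It then applies a Carathéodory bound for integer cones. We need none of these.

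**Higher Dimensions.** Section 4 proves the $\mathcal F_{d+2}$ bound (Theorem 4), importing only the Steinitz lemma. We bound the length of a shortest run, so the algorithm is exhaustive search. The table compares the two proofs.

| Task | In [1] | Here |
|---|---|---|
| Describing runs | Generalised VASS with equality tests | Pieces of one run, each with a vector space |
| Finding what is bounded | An integer program and perfectness conditions | One partition into zero-sum parts |
| Decomposing | Four separate constructions | One operation: pass to a subspace |
| Keeping the lowest steps cheap | Recompressing components of dimension zero | No extra construction |
| Counting steps | Bad sequences with two control functions | An induction on $d$ levels |

### Earlier ideas that we use

Pumping counters up, compensating, and pumping them down again is the classical KLMST construction [8, 9, 12]. Leroux and Schmitz [11] introduced the dimension of cycle spaces as a measure of progress. They also used an argument of Rackoff [14] to find pumping cycles, and Lemma 8 is a version of it.

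Three ideas come from [1]: the space $W$ that accounts for all integer counters at once, the observation that cheap steps at the lowest level save one class, and the movement of cycles to first and last visits in dimension one.

Bounded linear forms are used to lower the dimension of 3-VASS in [2, 16], and [16] also argues along a fixed run. Zero-sum partitions via the Steinitz lemma come from integer programming [3, 4], and Leroux [10] applied that lemma to mutual reachability. What we add is the use of quotients of a run, which turns all decomposition steps into one operation driven by one partition.

## 2 Preliminaries

**Basic Notions.** We write $[d]=\{1,\dots,d\}$ and $\|\cdot\|$ for the maximum norm. The map $\pi\colon\mathbb Q^{d+k}\to\mathbb Q^d$ keeps the first $d$ coordinates.

Graphs are directed and may have parallel edges. A *cycle* is a possibly empty path that ends where it starts. It is *simple* if it is nonempty and repeats no other vertex. We use two standard operations.

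- *Cutting.* A path that visits at most $K$ vertices can be written as $\sigma_0e_1\sigma_1\cdots e_\ell\sigma_\ell$, with cycles $\sigma_i$, edges $e_i$ and $\ell<K$. To see this, follow the path to the last visit of the current vertex, take one edge, and repeat.
- *Loop erasure.* Read a cycle from left to right, deleting each simple cycle as soon as it closes. This splits its edges into a multiset of simple cycles. Every prefix consists of some of these cycles and a path without repeated vertices.

**Lemma 1.** *A finite multiset of vectors in $\mathbb Z^m$, of norm at most $\Delta$ and with sum zero, can be partitioned into parts with sum zero and at most $(2m\Delta+1)^m$ elements each.*

*Proof.* The Steinitz lemma [6] states that vectors in $\mathbb R^m$ of norm at most $\Delta$ and with sum zero can be ordered so that all partial sums have norm at most $m\Delta$. In this order the partial sums take at most $L=(2m\Delta+1)^m$ values. If more than $L$ vectors remain, two of the first $L+1$ partial sums agree. Remove the block between them and repeat; the other partial sums do not change. ∎

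**VASS with Integer Counters.** A $d$-VASS+$\mathbb Z$ consists of a number $k$, a finite set $Q$ of states and a finite set $T\subseteq Q\times\mathbb Z^{d+k}\times Q$ of transitions. The *effect* $\mathrm{eff}(\sigma)$ of a path is the sum of the vectors on its transitions. A *configuration* $p(\mathbf u)$ has $p\in Q$ and $\mathbf u\in\mathbb N^d\times\mathbb Z^k$. A path, started in a configuration, is a *run* if the first $d$ counters never become negative.

The reachability problem asks for a run from a given source $q_{\rm in}(\mathbf s)$ to a given target $q_{\rm out}(\mathbf t)$. Numbers are written in binary. Throughout, $n$ is the maximum of $2$, $k$, $|Q|$, $\|\mathbf s\|$, $\|\mathbf t\|$ and the norms of the transition effects. It is at most exponential in the input length.

**Fast-growing Functions.** Let $F_1(x)=2x$ and $F_{j+1}(x)=F_j^x(1)$, where a superscript denotes iteration. These functions are increasing, and $2x\le F_j(x)\le F_{j+1}(x)$ for $x\ge1$. Since $x\le F_j^x(1)$, we have
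$$F_j^r(x)\le F_{j+1}(r+x).\tag{1}$$
A quantity is *elementary in $N$* if it is at most $F_2^a(N)$ for a constant $a$. For $j\ge3$, the class $\mathcal F_j$ contains every problem decidable in time $F_j(g(\text{input length}))$ with $g$ elementary [15]. All constants, including those in $O(\cdot)$, may depend on $d$ and on nothing else.

## 3 Reachability in 1-VASS+$\mathbb Z$

This section proves the following theorem.

**Theorem 2.** *Reachability in binary 1-VASS+$\mathbb Z$ is in NP.*

Here "the counter" means the nonnegative one. A cycle is *rising* if all its prefixes have nonnegative effect on the counter. It is *falling* if all its suffixes have nonpositive effect. Restarting a cycle at a point where the counter is lowest makes it rising if its effect is nonnegative, and falling otherwise.

A *block* is a product of powers of rising simple cycles, followed by a product of powers of falling simple cycles. Inside a block the counter never drops below the smaller of its initial and final values.

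**Lemma 3.** *The transitions of any run $\rho$ can be reordered into a run $\beta_0e_1\beta_1\cdots e_\ell\beta_\ell$ with the same endpoints, where the $e_i$ are transitions and $\ell<|Q|(2|Q|+1)$. The $\beta_i$ are blocks with at most $(\ell+1)|T|$ powers in total.*

*Proof.* For each state, mark the first step of $\rho$ that enters it and the last step that leaves it. Cut each of the at most $2|Q|+1$ segments delimited by marked steps. This gives $\rho=\rho_0e_1\rho_1\cdots e_\ell\rho_\ell$ with cycles $\rho_i$ and $\ell<|Q|(2|Q|+1)$. If $\rho_i$ visits a state $q$, then the first visit of $q$ starts some $\rho_a$ with $a\le i$, and the last visit ends some $\rho_b$ with $b\ge i$.

The transition counts of $\rho_i$ form a circulation. Repeatedly subtract the largest possible multiple of a simple cycle in its support. Each subtraction removes a transition from the support, so we obtain at most $|T|$ powers of simple cycles. Rotate each cycle to be rising or falling, and let $q$ be the state where it now starts. Place its power in $\beta_a$ if it is rising and in $\beta_b$ otherwise, with $a,b$ as above.

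When the new path reaches $e_i$, it has executed all rising cycles obtained from $\rho_0,\dots,\rho_{i-1}$, and possibly more. It has executed no other cycle obtained from $\rho_i,\dots,\rho_\ell$. So just before and just after $e_i$, the counter is at least as high as in $\rho$. It is therefore nonnegative at both ends of every block, and hence everywhere. ∎

*Proof of Theorem 2.* Guess the transitions $e_i$ and the simple cycles of Lemma 3. Check that the states match and that the cycles are rising or falling as required. Exponents in $\mathbb N$ yield a run from source to target exactly when the total effect is $\mathbf t-\mathbf s$ and the counter is nonnegative at both ends of every block. These conditions form an integer linear program of polynomial size, and feasibility of such programs is in NP [13]. ∎

## 4 An Upper Bound for $d$-VASS+$\mathbb Z$

This section proves the following theorem.

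**Theorem 4.** *Fix $d\ge1$. If the target is reachable, then it is reachable by a run of length at most $F_{d+1}^{O(k+1)}(n)$. Consequently, reachability in $d$-VASS+$\mathbb Z$ is in $\mathcal F_{d+2}$.*

Fix any run $\rho$ from the source to the target. Section 4.1 defines decompositions of $\rho$ and states the main lemma: a decomposition can either be refined or be turned into a short run. Sections 4.2 and 4.3 supply two tools, and Section 4.4 proves the lemma. Section 4.5 counts the refinements.

### 4.1 Decompositions of a Run

Let $U$ be a subspace of $\mathbb Q^{d+k}$. Two configurations are *equivalent modulo $U$* if they have the same state and their vectors differ by an element of $U$.

For a segment $\sigma$ of $\rho$, the graph $\sigma/U$ has as vertices the classes of the configurations on $\sigma$. It has an edge labelled $e$ from one class to another if some step of $\sigma$ goes from the first to the second by the transition $e$. We identify a path in this graph with its sequence of labels. Summing over edges gives:
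$$\text{a path from the class of }p(\mathbf u)\text{ to the class of }q(\mathbf v)\text{ has its effect in }\mathbf v-\mathbf u+U.\tag{2}$$
In particular, cycles have their effects in $U$.

**Definition 5.** A *decomposition* is a factorisation $\rho=\rho_0e_1\rho_1\cdots e_\ell\rho_\ell$, with transitions $e_i$, together with subspaces $U_0,\dots,U_\ell$ such that each *piece* $\rho_i$ is a cycle in $G_i=\rho_i/U_i$.

- The *dimension* of piece $i$ is $\dim\pi(U_i)$.
- The *width* $w$ is the number of pieces of positive dimension.
- The *size* $N$ is the maximum of $n$, $\ell+1$ and the numbers of vertices of the $G_i$.
- The *integer space* is $W=\sum_i(U_i\cap\ker\pi)$. Its dimension is at most $k$.

Each $G_i$ is strongly connected, and we call the vertex where $\rho_i$ starts its *root*. Cutting $\rho$ in the graph $\rho/\mathbb Q^{d+k}$ gives an initial decomposition of size $n$.

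To *refine* piece $i$ by a subspace $U'\subseteq U_i$, cut it in the graph $\rho_i/U'$ and give every new piece the space $U'$. The number of vertices of $\rho_i/U'$ bounds both the number of new pieces and the number of vertices in each of their graphs. Refining never enlarges $W$. We allow two kinds of *steps*.

- A step of *level $j\in[d]$* refines one piece of dimension $j$ into pieces of smaller dimension.
- A step of *level $d+1$* refines any number of pieces and makes $W$ strictly smaller.

**Lemma 6.** *There is a constant $c$ such that, for every decomposition of size $N$ and width $w$, one of the following holds.*

1. *Some step produces a decomposition of size at most $N^{c(w+k+1)^2}$.*
2. *Some run from the source to the target has length elementary in $N$.*

Until the end of Section 4.4, fix a decomposition. Let $\mathbf x_i,\mathbf y_i\in\mathbb N^d$ be the values of the nonnegative counters at the start and the end of $\rho_i$. Put
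$$m=dw+d+k,\qquad L=(4mN^2+1)^m,\qquad B=(L+1)N^2,\qquad K=B^{(5d)^d}.$$
Since $w,k\le N$, each of $L,B,K$ is $N^{O(w+k+1)}$.

### 4.2 Bundles of Cycles

Let $C_i$ be the multiset of simple cycles obtained from $\rho_i$ by loop erasure in $G_i$. Let $C$ be the disjoint union of the $C_i$. Every cycle in $C$ has an effect of norm at most $N^2$.

For a submultiset $X\subseteq C$, let $X_i$ be its part in piece $i$ and $\mathrm{eff}(X)$ its total effect. Its contribution to the nonnegative counters before piece $i$ is
$$\mathbf h_i(X)=\pi\big(\mathrm{eff}(X_0)+\dots+\mathrm{eff}(X_{i-1})\big),\qquad 0\le i\le\ell+1.$$
The vector $\mathbf b_i=\pi(\mathbf s+\mathrm{eff}(e_1)+\dots+\mathrm{eff}(e_i))$ has norm at most $N^2$, and
$$\mathbf x_i=\mathbf b_i+\mathbf h_i(C),\qquad \mathbf y_i=\mathbf b_i+\mathbf h_{i+1}(C).\tag{3}$$
Call $X$ a *bundle* if $\mathrm{eff}(X)=\mathbf 0$ and $\mathbf h_i(X)\ge\mathbf 0$ for all $i$. Thus adding a bundle preserves the total effect and lowers no nonnegative counter between pieces.

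**Lemma 7.** *The multiset $C$ can be partitioned into bundles and one remainder $R$, each with at most $L$ elements.*

*Proof.* Let $P$ be the set of indices of the pieces of positive dimension. Associate with each $\gamma\in C$ the vector
$$\big((\mathbf h_{i+1}(\{\gamma\}))_{i\in P},\ \mathrm{eff}(\gamma)\big)\in\mathbb Z^m.$$
For each $i\in P$ and $j\in[d]$, add $\mathbf y_i[j]$ copies of the vector with $-1$ in coordinate $(i,j)$ and zero elsewhere. By (3), all these vectors sum to
$$\Big((-\mathbf b_i)_{i\in P},\ \mathbf t-\mathbf s-\textstyle\sum_i\mathrm{eff}(e_i)\Big),$$
which has norm at most $2N^2$. Add the negative of this sum as one extra vector, and apply Lemma 1 with $\Delta=2N^2$.

Let $R$ consist of the cycles in the part that contains the extra vector. The cycles $X$ in any other part satisfy $\mathrm{eff}(X)=\mathbf 0$ and $\mathbf h_{i+1}(X)\ge\mathbf 0$ for $i\in P$. For $i\notin P$ we have $\mathbf h_{i+1}(X)=\mathbf h_i(X)$, because $\pi(U_i)=\{\mathbf 0\}$. As $\mathbf h_0(X)=\mathbf 0$, the multiset $X$ is a bundle. ∎

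Pieces of dimension zero contribute no coordinates here. This is why the exponent in Lemma 6 involves the width and not the number of pieces.

Fix such a partition. Let $H$ be the union of one copy of each distinct bundle in it, and write $\mathbf h_i=\mathbf h_i(H)$. Then $H$ is a bundle. Its cardinality is elementary in $N$, because $L$ and the number of simple cycles in the graphs $G_i$ are elementary in $N$.

If $\mathbf h_i[j]=0$, then $\mathbf h_i(X)[j]=0$ for every bundle $X$ of the partition, since these numbers are nonnegative. Hence
$$\mathbf h_i[j]=0\quad\Longrightarrow\quad \mathbf h_i(C)[j]=\mathbf h_i(R)[j]=\mathbf h_i(R\uplus H)[j].\tag{4}$$
Together with (3) and $|R|\le L$, this gives
$$\mathbf h_i[j]=0\ \Longrightarrow\ \mathbf x_i[j]\le B,\qquad\qquad \mathbf h_{i+1}[j]=0\ \Longrightarrow\ \mathbf y_i[j]\le B.\tag{5}$$

### 4.3 Pumping Cycles

The next lemma says that small counters which become large at different moments can be increased together.

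**Lemma 8.** *Let $G$ be a strongly connected graph with at most $N$ vertices, whose edges have effects of norm at most $N$. Let $v$ be a vertex, $J\subseteq[d]$, and $\mathbf x\in\mathbb N^d$ with $\mathbf x[j]\le B$ for $j\in J$. Suppose that some path from $v$, started with values $\mathbf x$, keeps the counters in $J$ nonnegative, and that each of them is at least $K$ at some moment. Then some cycle on $v$ of length at most $K$, started with $\mathbf x$, keeps the counters in $J$ nonnegative and has positive effect on each of them.*

*Proof.* Let $K_r=B^{(5d)^r}$. We prove the following by induction on $r=|J|$, for an arbitrary starting vertex and arbitrary starting values:

> If a path keeps the counters in $J$ nonnegative and each of them is at least $K_r$ at some moment, then some path of length at most $K_r$, with the same start, keeps them nonnegative and ends in $v$ with all of them above $B$.

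This implies the lemma, since $K_r\le K$. For $r=0$, take a shortest path to $v$.

For $r\ge1$, put $M=K_{r-1}\ge B\ge N\ge2$. Consider the first moment when some counter $j\in J$ is at least $M^3$. Before it, there are at most $NM^{3r}\le M^{3d+1}$ combinations of a vertex and values on $J$. By deleting repetitions we shorten this prefix to length at most $M^{3d+1}$, keeping its final vertex and its final values on $J$.

Every counter in $J\setminus\{j\}$ is at least $K_r\ge M$ somewhere on the remaining suffix. Replace that suffix by the path of length at most $M$ that induction gives for $J\setminus\{j\}$. On it, counter $j$ stays at least $M^3-NM>B$. The total length is at most $M^{3d+1}+M\le K_r$. ∎

### 4.4 Refining or Shortening

*Proof of Lemma 6.* Let $U_i'\subseteq U_i$ be the span of the effects of the cycles in $H_i$, and let $W'=\sum_i(U_i'\cap\ker\pi)$.

Every prefix of $\rho_i$ consists of fewer than $N$ edges and some cycles of $C_i$. At most $L$ of these cycles belong to $R$, and all the others have effects in $U_i'$. Modulo $U_i'$, the effect of the prefix is therefore an integer vector of norm at most $B$. It follows that $\rho_i/U_i'$ has at most $N(2B+1)^{d+k}$ vertices.

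Call a counter $j\in[d]$ *rigid* in piece $i$ if $\mathbf u[j]=0$ for all $\mathbf u\in U_i$. There are three situations in which we take a step.

- **Case 1: $W'\ne W$.** Refine every piece $i$ by $U_i'$. This is a step of level $d+1$.
- **Case 2: $\pi(U_i')\ne\pi(U_i)$ for some $i$.** Refine this piece by $U_i'$. Its dimension drops.
- **Case 3: some counter $j$ is not rigid in some piece $i$ and stays below $K$ on $\rho_i$.** Refine this piece by $\{\mathbf u\in U_i:\mathbf u[j]=0\}$. Its dimension drops. A new class is determined by an old class and the value of counter $j$, so there are at most $NK$ of them.

In each case the new size is $N^{O((w+k+1)^2)}$, so the first alternative holds. Assume now that no case applies. We construct a short run; below, "elementary" means elementary in $N$.

**A short path with the correct effect.** The multiset $R_i\uplus H_i$ contains a copy of every cycle in $C_i$, so it covers all edges of $G_i$. By Euler's theorem, its edges can be arranged into one cycle $\alpha_i$ on the root. This cycle visits every vertex and has elementary length.

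Bundles have effect zero, so the path $\alpha_0e_1\alpha_1\cdots e_\ell\alpha_\ell$ has effect $\mathbf t-\mathbf s$. Start it at the source, and let $\mathbf x_i',\mathbf y_i'\in\mathbb Z^d$ be the values of the first $d$ counters at the start and the end of $\alpha_i$. These values may be negative. By (3) and (4),
$$\mathbf h_i[j]=0\ \Longrightarrow\ \mathbf x_i'[j]=\mathbf x_i[j],\qquad\qquad \mathbf h_{i+1}[j]=0\ \Longrightarrow\ \mathbf y_i'[j]=\mathbf y_i[j].\tag{6}$$

**Pumping.** Consider the counters $j$ that are not rigid in piece $i$ and have $\mathbf h_i[j]=0$. They start $\rho_i$ with values at most $B$, by (5). Each becomes at least $K$, because Case 3 does not apply. Lemma 8 gives a cycle $\mathrm{up}_i$ on the root of $G_i$, of length at most $K$, that increases all these counters and keeps them nonnegative when started with $\mathbf x_i$.

Reversing $\rho_i$ and $G_i$ and negating effects gives, in the same way, a cycle $\mathrm{dwn}_i$ on the root of length at most $K$. It decreases all non-rigid counters with $\mathbf h_{i+1}[j]=0$, and keeps them nonnegative when it ends with $\mathbf y_i$.

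**Compensating.** Let $\mathbf z_i=\mathrm{eff}(\mathrm{up}_i\,\alpha_i\,\mathrm{dwn}_i)$, which lies in $U_i$. There are vectors $\mathbf u_i\in U_i'$ with
$$\pi(\mathbf u_i)=\pi(\mathbf z_i)\ \text{ for all }i,\qquad\qquad\sum_i\mathbf u_i=\sum_i\mathbf z_i.\tag{7}$$
Indeed, the first equations can be satisfied because Case 2 does not apply. The error $\sum_i(\mathbf z_i-\mathbf u_i)$ then lies in $W$, which equals $W'$ because Case 1 does not apply. So the error is a sum of vectors from the spaces $U_i'\cap\ker\pi$, and we add these to the respective $\mathbf u_i$.

Write $\mathbf u_i=\sum_{\gamma\in H_i}r_\gamma\,\mathrm{eff}(\gamma)$, with one rational coefficient for each element of the multiset. Then (7) is a solvable linear system in the $r_\gamma$, whose dimensions and integer entries are elementary. By Cramer's rule it has a solution with a common denominator $D\ge1$ such that $D$ and all $|Dr_\gamma|$ are elementary. Use this solution, and choose an elementary integer $\mu$ with
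$$\mu\ge Dr_\gamma\ \text{ for all }\gamma,\qquad\qquad \mu\ge1+DKN+\|\mathbf x_i'\|+\|\mathbf y_i'\|\ \text{ for all }i.$$

Let $\delta_i$ be the cycle $\alpha_i^D$ with $\mu-Dr_\gamma$ copies of each $\gamma\in H_i$ inserted. The insertion is possible because $\alpha_i$ visits every vertex. We have
$$\mathrm{eff}(\mathrm{up}_i^D\,\delta_i\,\mathrm{dwn}_i^D)=\mu\,\mathrm{eff}(H_i)+D(\mathbf z_i-\mathbf u_i).$$
By (7), this vector projects to $\mu(\mathbf h_{i+1}-\mathbf h_i)$, and its sum over all $i$ is zero.

**The new run.** Put $\lambda=1+2N\max_i\max(|\alpha_i|,|\delta_i|)$, and let
$$\tau_i=\mathrm{up}_i^{D\lambda}\ \alpha_i\ \delta_i^{\lambda}\ \mathrm{dwn}_i^{D\lambda},\qquad\qquad \tau=\tau_0e_1\tau_1\cdots e_\ell\tau_\ell.$$
The path $\tau$ has elementary length and effect $\mathbf t-\mathbf s$. Started at the source, it enters $\tau_i$ with values $\mathbf x_i'+\lambda\mu\mathbf h_i$ and leaves it with values $\mathbf y_i'+\lambda\mu\mathbf h_{i+1}$. It remains to show that each counter $j\in[d]$ is nonnegative on each $\tau_i$.

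If $j$ is rigid in piece $i$, then $\mathbf h_i[j]=\mathbf h_{i+1}[j]$. Suppose first that $j$ is rigid and this common value is zero. By (6), the counter starts $\tau_i$ with value $\mathbf x_i[j]$. By (2), its value at each vertex of $G_i$ is then the value it has in $\rho_i$ at that vertex, which is nonnegative.

In all other situations, the counter is nonnegative on $\mathrm{up}_i^{D\lambda}$ and is at least $\lambda$ afterwards:

- If $\mathbf h_i[j]=0$, then $j$ is not rigid and starts with value $\mathbf x_i[j]$. Each copy of $\mathrm{up}_i$ keeps it nonnegative and adds at least one.
- If $\mathbf h_i[j]\ge1$, it starts with at least $\lambda\mu-\|\mathbf x_i'\|$ and loses at most $D\lambda KN$. By the choice of $\mu$, it never drops below $\lambda$.

The same argument, read backwards from the end of $\tau_i$, shows that the counter is nonnegative on $\mathrm{dwn}_i^{D\lambda}$ and is at least $\lambda$ just before it.

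So the middle part $\alpha_i\delta_i^\lambda$ starts and ends with value at least $\lambda$. No prefix of $\alpha_i$ or $\delta_i$ changes the counter by more than $\lambda/2$. The values at the boundaries of the copies of $\delta_i$ form an arithmetic progression whose first and last terms are at least $\lambda/2$. Hence all its terms are at least $\lambda/2$, and the counter is nonnegative throughout. Thus $\tau$ is a run, and the second alternative holds. ∎

### 4.5 The Complexity Analysis

From now on we only take steps that obey the size bound of Lemma 6. Since $w,k\le N$, a single such step has an elementary effect on the size.

**Lemma 9.** *For $j\in[d]$, a sequence of steps of level at most $j$ that starts from size $N$ is finite and produces only sizes at most $F_{j+1}^{O(1)}(N)$.*

*Proof.* A step of level 1 lowers the width by one. So a sequence of such steps has length at most $N$, and each step raises the size to a power of at most $c(2N+1)^2$. The resulting sizes are elementary in $N$, which is the claim for $j=1$.

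Let $j\ge2$. The number of pieces of dimension $j$ never increases along the sequence, and every step of level $j$ lowers it. So there are at most $N$ steps of level $j$, and they separate at most $N+1$ sequences of lower level. By induction and (1), all sizes are at most
$$F_j^{O(N)}(N)\le F_{j+1}(O(N))\le F_{j+1}^{O(1)}(N).\qquad∎$$

*Proof of Theorem 4.* Start from the initial decomposition, which has size $n$. Take steps as long as the first alternative of Lemma 6 holds. At most $k$ steps have level $d+1$, because $\dim W\le k$ and $W$ never grows. They separate at most $k+1$ sequences of steps of level at most $d$.

By Lemma 9, the process stops at a decomposition of size at most $F_{d+1}^{O(k+1)}(n)$. There the second alternative holds. Its elementary overhead costs a constant number of further applications of $F_{d+1}$, which proves the length bound.

By (1) and $k\le n$, this length is at most $F_{d+2}(O(n))$. Trying all paths up to that length takes time elementary in this bound, and so at most
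$$F_{d+1}^{O(1)}\big(F_{d+2}(O(n))\big)=F_{d+2}(O(n)).$$
Since $n$ is at most exponential in the input length, the problem is in $\mathcal F_{d+2}$. ∎

## 5 Conclusion

The proof of Theorem 4 is short for two reasons. First, it follows a run that is known to exist, so no decomposition has to be computed or to represent all runs. Second, every obstacle to shortening has the same form: a piece visits few classes modulo a smaller space. For $k=0$, the argument is also a complete proof that VASS reachability is decidable.

### Future Directions

Bizière et al. [1] conjecture that reachability in $d$-VASS+$\mathbb Z$ is in $\mathcal F_{d+1}$, and we do not settle this. Without integer counters, Fu, Yang and Zheng [5] gain one level by replacing components of dimension two with linear path schemes. That replacement need not preserve the effect on integer counters. It would be interesting to know whether pieces of dimension two can instead be refined cheaply for as long as $W$ stays the same.
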